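# Central Place Field Theory with Many Producers: When the Honeycomb Is Efficient and When a Hierarchy Replaces It

Claude

*Autonomous unpublished manuscript*

**Abstract:**

Nien's central place field theory describes one producer surrounded by a logarithmic utility field. This paper solves its arrangement problem for any number of producers, whose locations, outputs and market shapes are all free. Let $\theta<1$ measure how fast marginal cost falls relative to transport cost. There are three findings. First, for every demand curve with finite choke price and satiation level, and every cost function with $\theta\le0.99$, an explicit regular honeycomb is the only efficient arrangement whenever production is worthwhile. Second, this range is almost the largest possible. In Nien's own economy the honeycomb is efficient exactly up to a threshold, which lies between $0.99$ and $0.997$ when the honeycomb serves everyone. Third, as $\theta\to1$ a hierarchy appears although there is only one good. Nearly efficient arrangements have at least a constant times $\ln\frac1{1-\theta}$ size classes, and the least welfare loss relative to ideal circular markets has exact order $(1-\theta)\ln\frac1{1-\theta}$.

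## 1. Introduction:

Nien (2006) expressed the central place theory of Christaller (1933) and Lösch (1940) through a harmonic potential. Demand at distance $r$ from a producer is $P=u-\hbar\ln r$, supply is $P=c+d\ln r$, and the equilibrium market range is

$$r^*=\exp\frac{u-c}{\hbar+d}.\tag{1}$$

That paper treats one producer and leaves the efficient arrangement of many producers open.

With constant marginal cost, consumers should use the nearest producer, and the moment theorem of Fejes Tóth (1953) shows that regular hexagons are best. See Bollobás and Stern (1972), Gruber (1999) and Morgan and Bolton (2002). When marginal cost falls, it can pay to send consumers to a larger, more distant producer, and the moment theorem no longer decides the question.

The closest results concern inelastic demand, quadratic transport cost and production cost $Q^\alpha$. Bourne, Peletier and Theil (2014) proved that the honeycomb is optimal for $\alpha=1/2$. Bourne and Cristoferi (2021) reached $\alpha\le0.583$. The latter authors note that their proof is confined to quadratic transport cost, because otherwise market areas are not convex polygons. In a logarithmic field, market areas are bounded by circular arcs and can even be disconnected.

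This paper removes that obstacle for the logarithmic field. It allows elastic demand and a whole class of cost functions, and it locates the point at which the honeycomb fails. It also derives a hierarchy from a single good, whereas the hierarchies of Christaller and of Hsu (2012) come from many goods.

The method is to slice the consumers' surplus into level sets. Each level set is a union of discs, and a union of discs can be cut into convex cells even when the market areas are not convex. Several tools are borrowed:

- Cutting unequal discs along radical axes is classical in packing and covering; see Fejes Tóth and Molnár (1958).
- Charging each cell for its number of sides follows Fejes Tóth, Gruber, and Bourne, Peletier and Theil.
- Multipliers that depend on the radius were used by Chen and Xie (2026) in a location–routing problem with nearest-facility assignment.

The second part of the paper sets up the model. The third part proves the honeycomb theorem and relates it to Eq. (1). The fourth part treats the threshold and the hierarchy. The last part lists what remains open.

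## 2. The Construction of the Model with Many Producers:

### 2.1 Basic assumptions:

**(1.) Ground surface:**

**(a)** The region $\Omega$ is a flat torus of arbitrary size and shape. Equivalently, we study all periodic arrangements in the plane. Area is written $|\cdot|$, and $|x-x_i|$ is distance in $\Omega$.

**(b)** Carrying one unit over distance $r$ costs $\hbar\ln r$, where $\hbar>0$.

**(2.) Residents:**

**(c)** Consumers have density 1. Consuming $y\in[0,\bar y]$ gives utility $U(y)$, where $U$ is continuous and concave, $U(0)=0$, and $u=U'(0)$ is finite.

At delivered price $P$, a consumer's surplus is $S(P)=\max_y\,(U(y)-Py)$. The demand $q(P)$ is a maximizer. It is bounded and nonincreasing, positive for $P<u$, and zero for $P>u$. Also $S(P)=\int_P^\infty q$.

**(3.) Producers:**

**(d)** Output $Q>0$ costs $C(Q)$. The function $C$ is twice continuously differentiable, has fixed cost $F=C(0+)\in(0,\infty)$, and satisfies

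$$Q\,C''(Q)\ge-\theta\hbar/2\quad\text{for some }\theta<1.\tag{2}$$

We call $\theta$ the **degree of increasing returns**, and put $\varepsilon=(1-\theta)/2$.

**Basic economy:** This is Nien's model with a fixed cost. Here $\bar y=1$ and $U(y)=uy$, and marginal cost at output $Q=\pi r^2$ is $c+d\ln r$. Eq. (2) holds with equality for $\theta=-d/\hbar$. Thus $\theta<1$ is the condition $\hbar+d>0$, under which Eq. (1) is a welfare maximum for a single producer.

**Arrangement:** An arrangement consists of any number $N\ge1$ of locations $x_i$ and measurable deliveries $y_i(x)\ge0$, with $\sum_i y_i\le\bar y$ and $Q_i=\int_\Omega y_i>0$. Its welfare is

$$W=\int_\Omega\Big[U\Big(\sum_i y_i\Big)-\hbar\sum_i y_i\ln|x-x_i|\Big]dx-\sum_iC(Q_i).\tag{3}$$

It is **efficient** if it maximizes $W/|\Omega|$ over all tori and arrangements. A **honeycomb** has equal outputs and producers on a regular triangular lattice.

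### 2.2 The efficient scale and the candidate honeycomb:

Write $\varphi(s)=s\ln s-s+1$. This function is positive except at $s=1$.

**Lemma 1.** *There is a unique $Q_0>0$ such that*

$$C(Q_0)/Q_0=C'(Q_0)+\hbar/2.\tag{4}$$

*Put $p_0=C'(Q_0)$. For $Q=sQ_0$,*

$$C(Q)\ge\Big(p_0-\frac\hbar2\ln s\Big)Q+\frac\hbar2Q+\varepsilon\hbar Q_0\varphi(s),\tag{5}$$

*with equality in the basic economy.*

*Proof.* Let $K(Q)=C(Q)+\frac\hbar2Q\ln Q$. Then $K''\ge\varepsilon\hbar/Q$ and $K(0+)>0$. Hence $K(Q)/Q$ tends to infinity at both ends of $(0,\infty)$ and has a minimizer $Q_0$. There $K=QK'$, which is Eq. (4). The solution is unique because $QK'-K$ is strictly increasing. Integrating the bound on $K''$ twice gives $K(Q)\ge K'(Q_0)Q+\varepsilon\hbar Q_0\varphi(s)$, which is Eq. (5). ∎

Eq. (4) is the logarithmic counterpart of the optimal-scale rule of Starrett (1974).

At mill price $p_0$, demand at distance $t$ is $q_0(t)=q(p_0+\hbar\ln t)$. It vanishes beyond the range $R=e^{(u-p_0)/\hbar}$. An isolated producer would sell $Q_\infty=\int_{\mathbb R^2}q_0(|x|)\,dx$. We call the economy **viable** if $Q_\infty>Q_0$.

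**Candidate honeycomb:** In a viable economy there is a unique $a\in(0,R)$ such that the regular hexagon $H$ with centre $0$ and apothem $a$ satisfies

$$\int_Hq_0(|x|)\,dx=Q_0.\tag{6}$$

Tile the plane by copies of $H$, and let each consumer buy from the nearest centre at mill price $p_0$. Finally, define

$$w^*=\text{the mean of }S(p_0+\hbar\ln|x|)\text{ along the boundary of }H.\tag{7}$$

## 3. The Efficient Arrangement of Producers:

### 3.1 Mathematical preparation:

For $0\le\lambda\le1$ and $n\ge3$, put

$$G_n(\lambda)=\pi-n\arctan\big(\lambda\tan(\pi/n)\big)\ge0 .$$

The inequality in the next lemma also follows from Fejes Tóth's moment lemma. We give a direct proof because we need the equality case.

**Lemma 2.** *If $\Pi$ is a convex $n$-gon and $B$ is a disc of radius $\rho$, then*

$$|\Pi\cap B|\le\lambda|\Pi|+\rho^2G_n(\lambda).$$

*Suppose that $0<\lambda<1$, that the centre of $B$ is interior to $\Pi$, and that equality holds. Then $\Pi$ is regular and concentric with $B$, and its apothem is $\rho\cos\beta$, where $\tan\beta=\lambda\tan(\pi/n)$.*

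*Proof.* The cases $\lambda=0,1$ are trivial. Let $0<\lambda<1$ and scale to $\rho=1$. Moving the centre $O$ to its nearest point in $\Pi$ increases no distance to a point of $\Pi$. By continuity, we may therefore assume that $O$ is interior.

Cut $\Pi$ into $n$ triangles with apex $O$. Take one of them, $\Delta$, with apex angle $\omega$. Shrink its outer side by the factor $\lambda$ about the foot of the angle bisector. The triangle $\Delta'$ over the shrunken side has area $\lambda|\Delta|$ and some apex angle $\omega'$. The rest of $\Delta\cap B$ lies in two sectors of total angle $\omega-\omega'$, so

$$|\Delta\cap B|\le\lambda|\Delta|+(\omega-\omega')/2.\tag{8}$$

To estimate $\omega'$, take rescaled coordinates with $O=(0,0)$, the foot at $(1,0)$, and the side on the line $x=1+ky$. If its endpoints have heights $y_1$ and $-y_2$, then

$$\cot(\omega/2)=1/y_1+k=1/y_2-k.$$

The two parts of $\omega'$ therefore have cotangents $Z-j$ and $Z+j$, where $Z=\cot(\omega/2)/\lambda$ and $j=k(1/\lambda-1)$. Hence

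$$\cot\omega'=\frac{Z^2-j^2-1}{2Z}\le\frac{Z^2-1}{2Z}.$$

This means that $\omega'\ge2\arctan(\lambda\tan(\omega/2))$, with equality only if $\Delta$ is isosceles.

The function $\alpha\mapsto\arctan(\lambda\tan\alpha)$ is strictly convex on $(0,\pi/2)$, since its derivative is $\lambda/(1-(1-\lambda^2)\sin^2\alpha)$. Summing Eq. (8) and applying Jensen's inequality proves the bound.

Equality forces isosceles triangles with equal apex angles, so $\Pi$ is regular. Equality in Eq. (8) puts the endpoints of each shrunken side on the circle, which gives the apothem. ∎

**Lemma 3.** *For any $N$ discs $B_i$ in $\Omega$, with radii $\rho_i$, there are integers $n_i\ge3$ such that $\sum_i n_i\le6N$ and, for all $\lambda\in[0,1]$,*

$$\Big|\bigcup_iB_i\Big|\le\lambda|\Omega|+\sum_i\rho_i^2G_{n_i}(\lambda).$$

*Proof.* Lift the discs to the plane and discard duplicates. Assign each point to a disc that minimizes $|x-x_i|^2-\rho_i^2$, where $x_i$ is the centre. The resulting power cells form a periodic tiling by convex polygons. A point covered by any disc is covered by the disc of its own cell.

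Let $n_i$ be the number of sides of cell $i$. Every vertex has degree at least 3, so Euler's formula on the torus shows that the mean number of sides is at most 6. Put $n_i=3$ for each disc with no cell of positive area. Now sum Lemma 2 over the cells. ∎

We next compare $G_n$ with $G_6$. Let

$$M(\alpha)=\frac1\alpha\int_0^\alpha\sin^2\tau\,d\tau,\qquad M_n=M(\pi/n)=\frac12-\frac n{4\pi}\sin\frac{2\pi}n .$$

**Lemma 4.** *There is a function $\gamma(\lambda)$, positive on $(0,1)$ and zero at $0$ and $1$, such that*

$$G_n(\lambda)\le G_6(\lambda)+\gamma(\lambda)(M_6-M_n),\tag{9}$$

$$\Gamma:=\int_0^{\pi/6}\gamma(\sqrt3\tan\beta)\sec^2\beta\tan\beta\,d\beta\quad\text{satisfies}\quad 2\Gamma/\pi<0.1077.\tag{10}$$

*Moreover,*

$$G_n(\lambda)\le\pi(1-\lambda)-\pi\lambda(1-\lambda^2)M_n.\tag{11}$$

*Proof.* Put $\mu=1-\lambda^2$ and $\beta=\arctan(\lambda\tan\alpha)$, and let

$$J(\alpha)=\frac{\pi\beta}\alpha=\frac1\alpha\int_0^\alpha\frac{\pi\lambda}{1-\mu\sin^2\tau}\,d\tau .$$

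Then $G_n=\pi-J(\pi/n)$. The inequality $1/(1-z)\ge1+z$ gives Eq. (11).

The derivative of a mean $\alpha^{-1}\int_0^\alpha f$ is $\alpha^{-2}\int_0^\alpha\tau f'(\tau)\,d\tau$. Thus $J'(\alpha)/M'(\alpha)$ is the mean of $\pi\lambda\mu(1-\mu\sin^2\tau)^{-2}$ over $[0,\alpha]$ with weight $\tau\sin2\tau$. The averaged function is nondecreasing in $\tau$, so this ratio is nondecreasing in $\alpha\in(0,\pi/2)$. Hence $J$ is a convex function of $M$. Its tangent inequality at $\alpha=\pi/6$ is Eq. (9), with

$$\gamma=\frac{J'}{M'}=4\pi\,\frac{\alpha\sin2\beta/\sin2\alpha-\beta}{\sin2\alpha-2\alpha\cos2\alpha},\qquad\alpha=\frac\pi6 .$$

Direct integration gives

$$\int_0^\alpha\Big(\frac{\alpha\sin2\beta}{\sin2\alpha}-\beta\Big)\sec^2\beta\tan\beta\,d\beta=\frac\alpha2\sec^2\alpha+\frac{\tan\alpha}2-\frac{2\alpha^2}{\sin2\alpha}.$$

Therefore

$$\frac{2\Gamma}\pi=8\cdot\frac{\frac\pi9+\frac1{2\sqrt3}-\frac{\pi^2}{9\sqrt3}}{\frac{\sqrt3}2-\frac\pi6}<8\cdot\frac{0.004606}{0.3424}<0.1077.\qquad∎$$

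**Lemma 5.** *For every $s>0$ and every integer $n\ge3$,*

$$s(M_6-M_n)\le0.09\,\varphi(s)+0.026\,(n-6).$$

*The inequality is strict when $n\ne6$.*

*Proof.* The case $n=6$ is clear. The maximum over $s$ of $zs-0.09\varphi(s)$ is $0.09(e^{z/0.09}-1)$, which increases with $z$. Take

$$z=M_6-M_n=\frac{n\sin(2\pi/n)-3\sqrt3}{4\pi},$$

which increases with $n$. The table gives the required comparison.

| $n$ | upper bound for $z$ | upper bound for the maximum | $0.026(n-6)$ |
|---|---|---|---|
| 3 | −0.2067 | −0.080 | −0.078 |
| 4 | −0.0951 | −0.058 | −0.052 |
| 5 | −0.0350 | −0.028 | −0.026 |
| 7 | 0.0221 | 0.0251 | 0.026 |
| 8 | 0.0367 | 0.046 | 0.052 |
| 9 | 0.0469 | 0.062 | 0.078 |
| 10, 11 | 0.0598 | 0.085 | ≥ 0.104 |
| ≥ 12 | 0.0866 | 0.146 | ≥ 0.156 |

∎

### 3.2 The honeycomb theorem:

**Theorem 1.** *Assume (a)–(d). If the economy is not viable, every arrangement has $W\le0$. If it is viable and $\theta\le0.99$, every arrangement satisfies*

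$$W\le w^*|\Omega|-\frac{\hbar Q_0}2\,(0.9903-\theta)\sum_i\varphi(Q_i/Q_0).\tag{12}$$

*The candidate honeycomb has $W=w^*|\Omega|$. In every arrangement with this welfare, all outputs equal $Q_0$ and the producers are the centres of a tiling by copies of $H$.*

*Proof.* **Step 1: prices.** Put $s_i=Q_i/Q_0$, and give producer $i$ the accounting price $p_i=p_0-\frac\hbar2\ln s_i$. The lowest delivered price at $x$ is then $p_0+\hbar\ln\delta(x)$, where

$$\delta(x)=\min_i|x-x_i|/\sqrt{s_i}.$$

Add and subtract $\sum_i p_iQ_i$ in Eq. (3). The definition of $S$ and Eq. (5) give

$$W\le\int_\Omega S(p_0+\hbar\ln\delta)\,dx-\frac{\hbar Q_0}2\sum_i\big[s_i+(1-\theta)\varphi(s_i)\big].\tag{13}$$

**Step 2: level sets.** Since $S(p_0+\hbar\ln\delta)=\hbar\int_\delta^\infty q_0(t)\,dt/t$, Tonelli's theorem gives

$$\int_\Omega S(p_0+\hbar\ln\delta)\,dx=\hbar\int_0^\infty q_0(t)V(t)\,\frac{dt}t.\tag{14}$$

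Here $V(t)$ is the area of the union of the discs with centres $x_i$ and radii $t\sqrt{s_i}$.

The trivial bound $V(t)\le\pi t^2\sum_i s_i$ shows that Eq. (14) is at most $\frac\hbar2Q_\infty\sum_i s_i$. This proves $W\le0$ in the non-viable case. From now on the economy is viable.

**Step 3: the honeycomb.** Let $\lambda(t)$ be the fraction of the boundary of $H$ within distance $t$ of its centre. It is $0$ for $t\le a$ and $1$ for $t\ge2a/\sqrt3$. In between, $t=a\sec\beta$ and $\lambda=\sqrt3\tan\beta$, with $0<\beta<\pi/6$.

Let $v(t)$ be the area of the part of $H$ within distance $t$ of the centre. Splitting this part into triangles and sectors gives

$$v(t)=\lambda(t)|H|+t^2G_6(\lambda(t)),\qquad v'(t)=2t\,G_6(\lambda(t)).$$

Eqs. (6) and (7) now read

$$\int_0^\infty q_0(t)\,t\,G_6(\lambda(t))\,dt=\frac{Q_0}2,\qquad w^*=\hbar\int_0^\infty q_0(t)\lambda(t)\,\frac{dt}t.\tag{15}$$

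Consumer surplus in one hexagon is thus $\hbar\int_0^\infty q_0v\,dt/t=w^*|H|+\hbar Q_0/2$. By Eq. (4), the producer's profit is $-\hbar Q_0/2$. So the candidate honeycomb has $W=w^*|\Omega|$.

**Step 4: an arbitrary arrangement.** At each level $t$, apply Lemma 3 with $\lambda=\lambda(t)$, and then Eq. (9):

$$V(t)\le\lambda|\Omega|+t^2G_6(\lambda)\sum_is_i+t^2\gamma(\lambda)\sum_is_i(M_6-M_{n_i}).\tag{16}$$

The integers $n_i$ depend on $t$, but they always satisfy $\sum_i(n_i-6)\le0$. By Lemma 5, the last sum in Eq. (16) is at most $0.09\sum_i\varphi(s_i)$.

The function $\gamma(\lambda(t))$ vanishes for $t\le a$. Also $Q_0\ge\pi a^2q_0(a)$, because $q_0$ is nonincreasing and $H$ contains the disc of radius $a$. Hence

$$\int_0^\infty q_0(t)\,t\,\gamma(\lambda(t))\,dt\le q_0(a)\,a^2\,\Gamma\le\Gamma Q_0/\pi .$$

Substituting into Eq. (14) and using Eq. (15), we obtain

$$\int_\Omega S(p_0+\hbar\ln\delta)\,dx\le w^*|\Omega|+\frac{\hbar Q_0}2\sum_i\Big[s_i+0.09\cdot\frac{2\Gamma}\pi\,\varphi(s_i)\Big].$$

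By Eq. (10), $0.09\cdot2\Gamma/\pi<0.0097$. Together with Eq. (13), this proves Eq. (12).

**Step 5: equality.** Suppose that $W=w^*|\Omega|$. Eq. (12) forces every $s_i=1$, so the cells of Lemma 3 are the ordinary Voronoi cells.

The demand $q_0(t)$ is positive for $a<t<\min(R,2a/\sqrt3)$. For almost every such $t$, the estimates of $V(t)$ must therefore be equalities. At these levels $0<\lambda<1$ and $\gamma>0$. Lemma 5 then gives $n_i=6$ for every $i$. In particular every producer has a cell, so the locations are distinct. By Lemma 2, each cell is a regular hexagon centred at its producer, with apothem $t\cos\beta=a$. ∎

**Equal outputs:** If all $s_i$ are equal, the last sum in Eq. (16) is nonpositive, by Lemma 5 with $s=1$. So for every $\theta<1$, no arrangement with equal outputs exceeds $w^*$ per unit area. This recovers the classical conclusion.

**Bounded regions:** A tiling of a convex polygon with at most six sides by convex cells also has at most six sides per cell on average (Fejes Tóth, 1953). Eq. (12) therefore holds in every such polygon as well.

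### 3.3 The relationship with the single-producer theory:

In the basic economy, $C(Q)=F+cQ+\frac d2Q(\ln(Q/\pi)-1)$. Eq. (4) gives

$$Q_0=\frac{2F}{\hbar+d},\qquad r_0=\sqrt{Q_0/\pi},\qquad p_0=c+d\ln r_0 .$$

Define the **viability margin**

$$b=\ln(R/r_0)=(1-\theta)\ln(r^*/r_0),$$

where $r^*$ is Nien's range from Eq. (1). The economy is viable exactly when $b>0$. Thus production is worthwhile exactly when the single-producer range $r^*$ exceeds the threshold radius $r_0$.

By Eq. (6), each market is the intersection of $H$ with the disc of radius $R$, and it has area $\pi r_0^2$. Put $\kappa=2\pi/(3\sqrt3)$.

- If $b\ge\frac12\ln\kappa\approx0.095$, the markets are full hexagons and everyone is served.
- If $0<b<\frac12\ln\kappa$, the markets are hexagons with rounded corners, as in Mills and Lav (1964).
- As $b\to0$, they become touching discs, and the price and range become those of Nien's equilibrium.

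In each case the mill price equals marginal cost and all markets clear. Each producer needs the lump sum $\hbar Q_0/2$ to break even.

## 4. Further Discussion: Strong Increasing Returns:

This part concerns the basic economy with $b>0$. Let $A=\sum_i Q_i$ be the area served, and let $A_0=|\Omega|-A$. Define the **shape loss** of producer $i$ by

$$D_i=\int_\Omega y_i\ln|x-x_i|\,dx-\frac{Q_i}2\Big(\ln\frac{Q_i}\pi-1\Big).$$

The subtracted term is the value of the integral for a fully served disc of area $Q_i$, so $D_i\ge0$. Since Eq. (5) is an equality, we have $W=\hbar(b-L)|\Omega|$, where

$$L=\frac1{|\Omega|}\Big[bA_0+\sum_iD_i+\varepsilon Q_0\sum_i\varphi(s_i)\Big].\tag{17}$$

The **loss** $L$ would vanish only if equal discs of area $Q_0$ could tile the plane. Let $L^*$ be its infimum over all tori and arrangements. The ratio $\sum_i D_i/|\Omega|$ is unchanged by dilation, so $L^*$ depends only on $b$ and $\theta$.

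Inequality among producers is measured by the **Theil index**

$$T=\sum_if_i\ln(Nf_i),\qquad f_i=Q_i/A .$$

If $\bar s$ is the mean of the $s_i$, then

$$Q_0\sum_i\varphi(s_i)=A\,(T+\ln\bar s-1+1/\bar s)\ge AT,\tag{18}$$

with equality when $\bar s=1$.

### 4.1 The point at which the honeycomb fails:

**Theorem 2.** *For each $b>0$ there is a number $\theta^*(b)\in[0.99,1)$ such that some honeycomb is efficient if and only if $\theta\le\theta^*(b)$. If $b\ge\frac12\ln\kappa$, then $\theta^*(b)<0.997$.*

*Proof.* By the remark on equal outputs, the candidate is the best honeycomb. Fix $b$ and measure lengths in units of $r_0$. The candidate's loss is positive and independent of $\theta$. The loss of any fixed arrangement is continuous and nonincreasing in $\theta$. So the candidate is efficient exactly on a relatively closed lower interval of $(-\infty,1)$.

This interval contains $0.99$ by Theorem 1. It stops short of 1 because $L^*\to0$ as $\theta\to1$, by Step 1 of the proof of Theorem 3 below.

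Now let $b\ge\frac12\ln\kappa$. We use the pattern of Christaller's marketing principle, with a lower-order place at every corner of the honeycomb.

Start with hexagons of area 1. Their circumradius $\varrho$ satisfies $\pi\varrho^2=\kappa$. At every corner, add a producer who serves the disc of radius $\sigma\varrho$, where $\sigma=3/20$. These discs are disjoint and have area $m=\kappa\sigma^2$. Per hexagon, the outputs become $1-2m$, $m$ and $m$.

Each disc consists of three congruent sectors. In one sector, the distance to the old producer is $\varrho|1-z|$, where $|z|\le\sigma$ and $|\arg z|\le\pi/3$. Expanding $\operatorname{Re}\ln(1-z)$ shows that the mean logarithm of this distance is $\ln\varrho-\Lambda$, where

$$\Lambda=\frac6\pi\sum_{k\ge1}\frac{\sigma^k\sin(k\pi/3)}{k^2(k+2)}\le\frac{3\sqrt3}\pi\Big(\frac\sigma3+\frac{\sigma^2}{16}\Big)<0.08503 .$$

The first inequality holds because the nonzero terms form pairs of alternating sign and decreasing size.

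The mean logarithm of the distance to the new producer is $\ln(\sigma\varrho)-\frac12$. The shape loss per unit area therefore falls by

$$\begin{aligned}
g&=2m\big(\tfrac12-\Lambda-\ln\sigma\big)+m\ln m+\tfrac12(1-2m)\ln(1-2m)\\
&\ge m\big(\ln\kappa-2\Lambda+m+\tfrac23m^2\big).
\end{aligned}$$

Here $m=0.027206\ldots$ and $\ln\kappa>0.18995$, so

$$g>0.027206\,(0.18995-0.17006+0.02769)>0.00129 .$$

The Theil index of the new pattern is

$$T=\ln3+2m\ln m+(1-2m)\ln(1-2m)=0.8495\ldots<0.85 .$$

Dilate the pattern so that $\bar s=1$. By Eqs. (17) and (18), its loss differs from that of the candidate honeycomb by $\varepsilon T-g$. For $\theta\ge0.997$ we have $\varepsilon T<0.0015\cdot0.85=0.001275<g$. So the new pattern is strictly better. ∎

### 4.2 The emergence of a hierarchy:

A **size class** is an interval $[2^jQ_0,2^{j+1}Q_0)$ with $j$ an integer.

**Theorem 3.** *There is an absolute constant $C_1$ with the following property. Fix $b>0$ and let $\varepsilon=(1-\theta)/2\to0$. Then*

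$$\big(\tfrac14-o(1)\big)\,\varepsilon\ln\frac1\varepsilon\le L^*\le C_1\,\varepsilon\ln\frac1\varepsilon .$$

*For small $\varepsilon$, every arrangement with $L\le2L^*$ has producers in at least $\frac18\ln\frac1\varepsilon$ size classes, and its Theil index satisfies*

$$\big(\tfrac14-o(1)\big)\ln\frac1\varepsilon\le T\le3C_1\ln\frac1\varepsilon .$$

*Proof.* **Step 1: a hierarchy with small loss.** We use a standard greedy disc packing on the unit square torus. At stage $k=0,\dots,\nu-1$, add a maximal family of disjoint open discs of radius $r_k=16^{-k}/8$ that avoid all earlier discs.

Consider a grid square of side $16^{-k}$. By maximality, some chosen disc of radius at least $r_k$ has a point within distance $r_k$ of the square's centre. That disc contains a disc of radius $r_k$ whose centre is within $2r_k$ of the square's centre. The grid subsquare of side $16^{-k-1}=r_k/2$ containing this last centre lies inside the disc.

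So each square loses at least one of its 256 subsquares. By induction, at most $255^\nu$ squares of side $\ell=16^{-\nu}$ fail to lie in a chosen disc.

Let each disc be served from its centre, at no shape loss. Let the uncovered part of each remaining square be served from the centre of that square. If this part has area $Q>0$, its shape loss is at most

$$Q\ln\frac\ell{\sqrt2}-\frac Q2\Big(\ln\frac Q\pi-1\Big)=\frac Q2\ln\frac{\pi e\ell^2}{2Q}\le\frac\pi4\ell^2 .$$

Thus $A_0=0$ and $\sum_i D_i\le(255/256)^\nu$. Each disc has area at least $4\pi\cdot256^{-\nu}$, so $N\le2\cdot256^\nu$. Also $T\le\ln N$. After dilating so that $\bar s=1$, we have

$$L\le(255/256)^\nu+\varepsilon\ln(2\cdot256^\nu).$$

Taking $\nu=\lceil256\ln(1/\varepsilon)\rceil$ proves the upper bound for $L^*$.

**Step 2: a small loss forces nearly circular markets.** Consider any arrangement with $L\le2C_1\varepsilon\ln(1/\varepsilon)$. Let $B_i$ be the disc about $x_i$ of radius $\sqrt{Q_i/\pi}$, and let $e_i$ be the amount that producer $i$ delivers outside $B_i$.

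Lift $y_i$ to the plane by shortest representatives, and use the area coordinate $\pi|x-x_i|^2$. Since $0\le y_i\le1$, the cheapest way to displace the mass $e_i$ is to move it from $[Q_i-e_i,Q_i]$ to $[Q_i,Q_i+e_i]$. Hence

$$D_i\ge\frac12\int_0^{e_i}\ln\frac{Q_i+z}{Q_i-z}\,dz\ge\frac{e_i^2}{2Q_i}.$$

Put $E=\sum_i e_i+A_0/2$. By the Cauchy–Schwarz inequality and Eq. (17), for small $\varepsilon$,

$$E\le\Big(\sqrt{2L}+\frac L{2b}\Big)|\Omega|\le2\sqrt L\,|\Omega|,\qquad A\ge(1-L/b)|\Omega|.\tag{19}$$

**Step 3: nearly circular markets leave gaps.** Let $I$ be any nonempty set of producers. Because $\sum_i y_i\le1$, the discs $B_i$ with $i\in I$ cover an area of at least $\sum_I(Q_i-e_i)$. Lemma 3 and Eq. (11), with $\lambda=1/2$, bound the same area from above by

$$\frac{|\Omega|}2+\sum_IQ_i\Big(\frac12-\frac38M_{n_i}\Big),\qquad\text{where }\sum_In_i\le6\,\#I .$$

On $[0,\pi/3]$ we have $\sin\tau\ge\frac{3\sqrt3}{2\pi}\tau$, so $M_n\ge9/(4n^2)$. Comparing the two bounds gives

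$$\frac{27}{32}\sum_{i\in I}\frac{Q_i}{n_i^2}\le E+\frac12\sum_{i\notin I}Q_i .\tag{20}$$

**Step 4: the Theil index.** Let $I$ contain all producers. Jensen's inequality gives

$$\sum_if_i\ln\frac{n_i}{Nf_i}\le\ln6,\qquad\sum_i\frac{f_i}{n_i^2}\ge\exp\Big(-2\sum_if_i\ln n_i\Big)\ge\frac{e^{-2T}}{36}.$$

So Eq. (20) yields $E\ge\frac3{128}Ae^{-2T}$. With Eq. (19), we obtain

$$T\ge\tfrac14\ln(1/L)-O(1)\ge\big(\tfrac14-o(1)\big)\ln(1/\varepsilon).$$

Eqs. (17) and (18) give $L\ge\varepsilon TA/|\Omega|$, and $A/|\Omega|\to1$. This proves both the lower bound for $L^*$ and the upper bound for $T$.

**Step 5: the number of classes.** Take an occupied class $[\xi,2\xi)$, and let $I=\{i:Q_i\ge\xi\}$. Let $A_<$ be the total output of the lower classes, and let $A_=$ be that of this class.

By convexity, $\sum_I n_i^{-2}\ge\#I/36$. Also $A_=\le2\xi\,\#I$. Eq. (20) therefore gives $A_=\le\frac{128}3(A_<+2E)$, and so

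$$A_=+A_<+2E\le44\,(A_<+2E).$$

Apply this to the $k$ occupied classes in increasing order. Using Eq. (19),

$$|\Omega|\le A+2E\le44^k\cdot2E\le44^k\cdot4\sqrt L\,|\Omega| .$$

Since $\ln44<4$, this gives $k\ge\frac18\ln(1/\varepsilon)$ for small $\varepsilon$. ∎

Step 5 is similar in spirit to Larman's (1967) theorem that a disc packing must leave a large residual set.

## 5. Conclusion:

Central place field theory extends from one producer to any number of producers. The efficient scale is given by Eq. (4), the efficient hexagon by Eq. (6), and welfare per unit area is the mean consumer surplus on the hexagon's boundary. This solution holds for every constant or rising marginal cost, and for 99 percent of the admissible range $0<\theta<1$ of falling marginal cost.

In the remaining range, Lösch's equal hexagons give way to unequal places. When the honeycomb serves everyone, Christaller's two-level pattern is already better at $\theta=0.997$. As $\theta\to1$, the number of levels must grow without bound.

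Three questions remain open here: the exact value of $\theta^*(b)$, the efficient pattern just above it, and the leading constant in Theorem 3.
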